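# Moduli stacks of linear and abelian categories, through lists of objects

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper gives a short proof of M. Anel's theorem [An] that the moduli stacks of linear and abelian categories are geometric (Theorem 1). The same tools recover the two results that accompany it in [An]: the tangent complexes (Theorem 2) and the comparison of linear with abelian moduli (Theorem 3).

### 0.1 Context

**Moduli of categories.** Equivalences of categories can themselves be isomorphic, so categories are parametrized by 2-stacks. The appropriate notion of algebraicity is Simpson's [Si]. The infinitesimal theory is due to Gerstenhaber [Ge] for algebras, and to Lowen and Van den Bergh [LV] for linear and abelian categories. Anel constructed the global objects.

**The existing proof.** The proof in [An], the only complete one we know, treats the diagonal and the chart of each 2-stack separately. For the diagonals, it writes equations for functors, natural transformations and bimodules. It then shows that essential surjectivity, biprojectivity and invertibility are open conditions. For the charts, it uses a smoothness criterion for higher stacks deduced from derived algebraic geometry. The Morita stack is handled through a model structure built for the purpose.

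**Closest work.** Toën and Vezzosi treat categories with one object up to isomorphism by computing the fibre of the map from the stack of algebras. That fibre is the classifying stack of the group of units ([TV1, §5.3], [TV2, ch. 2.3]). We follow this strategy. Viewing Morita equivalences as a smooth stack of generators is an idea from the work of Toën [To] and Antieau–Gepner [AG] on Azumaya algebras. Those papers rely on the Toën–Vaquié representability theorem [TVa], as does the study of the diagonal for dg-categories in [AT]. We do not need that theorem.

From [An] we keep the chart by structure constants, the passage through Karoubian categories, and the insight that smoothness comes from lifting isomorphisms and idempotents. Our contribution is an explicit parametrization of the fibres (§4), which proves the whole theorem at once.

### 0.2 Results

**The different moduli.** Fix a commutative ring $k$, and let $A$ be a commutative $k$-algebra. An $A$-linear category is *finite* if it has finitely many objects and finitely generated projective Hom modules. As in [An, ch. 3], four prestacks are defined by sending $A$ to the nerves of the following categories.

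| Prestack | Objects | Morphisms |
|---|---|---|
| $\mathrm{Cat}^{\mathrm{Iso}}$ | finite $A$-categories | isomorphisms |
| $\mathrm{Cat}^{\mathrm{Eq}}$ | $A$-categories equivalent to a finite one | equivalences |
| $\mathrm{Cat}^{\mathrm{Mor}}$ | $A$-categories Morita equivalent to a finite one | functors inducing equivalences of module categories |
| $\mathrm{Ab}$ | $A$-categories equivalent to $\mathrm{Mod}\,C$, with $C$ finite | equivalences |

In the first three cases, base change along $A\to B$ is $C\mapsto C_B=C\otimes_AB$. In the last, it sends a category to the category of its objects equipped with an $A$-linear action of $B$. This turns $\mathrm{Mod}\,C$ into $\mathrm{Mod}\,C_B$. The associated étale stacks are denoted by underlining.

**Geometricity.**

**THEOREM 1** (§4). *The stack $\underline{\mathrm{Cat}}^{\mathrm{Iso}}$ is a $0$-geometric $1$-stack. The stacks $\underline{\mathrm{Cat}}^{\mathrm{Eq}}$ and $\underline{\mathrm{Cat}}^{\mathrm{Mor}}\simeq\underline{\mathrm{Ab}}$ are $1$-geometric $2$-stacks. All four are locally of finite presentation over $k$, and the schemes of structure constants of linear categories form a chart of each.*

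For $\underline{\mathrm{Cat}}^{\mathrm{Eq}}$, the bound stated in [An, §4.2] is "2-geometric".

The proof rests on two remarks. First, a category with objects $1,\dots,n$ and a fully faithful functor to $D$ is nothing more than a list of $n$ objects of $D$. So functors and bimodules never have to be parametrized. Second, there is no need to prove that a list exhausts or generates $D$ on an open set. We add to the list the arrows which witness this property, and these form a smooth affine scheme. The diagonals then come for free, and the only lifting criterion used is the one for affine schemes.

**Tangents.** Write $HC^\bullet(C)$ for the Hochschild complex of $C$, and $HZ^2(C)$ for its 2-cocycles.

**THEOREM 2** (§5). *At the point given by a finite category $C$, the tangent complex of $\underline{\mathrm{Cat}}^{\mathrm{Iso}}$ is $HC^1(C)\to HZ^2(C)$. That of the other three stacks is $HC^0(C)\to HC^1(C)\to HZ^2(C)$. In both, $HZ^2(C)$ has degree $0$.*

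**THEOREM 3** (§5). *The morphism $\mathrm{Mod}:\underline{\mathrm{Cat}}^{\mathrm{Eq}}\to\underline{\mathrm{Ab}}$ is étale: it is smooth and induces quasi-isomorphisms of tangent complexes.*

### 0.3 Plan

Section 1 gives a criterion for geometricity, and Section 2 the linear algebra. Section 3 identifies the nerves above with 2-groupoids. Theorem 1 is proved in §§4.1–4.2. The rest consists of complements: groupoid presentations in §4.3, and Theorems 2 and 3 in Section 5.

## Notation

The letters $A,B$ denote commutative $k$-algebras, and $S,T$ affine $k$-schemes. Functors between $A$-categories are $A$-linear. Modules are right modules; passing to opposite categories gives the convention of [An]. Linear categories are small in a fixed universe, and the objects of $\mathrm{Ab}(A)$ lie in the next one.

A prestack is a presheaf of spaces on affine $k$-schemes, and fibre products are homotopy fibre products. Stackification $F\mapsto\underline F$ preserves fibre products and truncatedness. Every point of $\underline F$ comes étale-locally from $F$.

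## 1. Stacks

We recall the definitions, with the indexing of [An] and [TV2, §1.3.3], and prove a criterion that will be used twice.

### 1.1 Geometric stacks

The $(-1)$-geometric stacks are the affine schemes. For $m\ge0$, a stack $F$ is *$m$-geometric* if:

- $S\times_FT$ is $(m-1)$-geometric for all affine $S,T$ over $F$;
- $F$ has a *chart*, that is, a jointly epimorphic family of morphisms $U\to F$ from affine schemes such that every $U\times_FS$ is smooth over $S$.

A geometric stack over $S$ is *smooth* (resp. *locally of finite presentation*) if it has a chart whose members are smooth (resp. of finite presentation) over $S$.

Thus the $0$-geometric stacks are the Artin stacks with affine diagonal. Besides the stability of smoothness under composition and base change, we use three classical facts about them [LMB]. Here $m\in\{-1,0\}$.

- **(a)** A morphism from an affine scheme to a $0$-geometric stack is affine.
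- **(b)** A stack affine over an $m$-geometric stack is $m$-geometric.
- **(c)** For a stack over $S$, being $m$-geometric is étale-local on $S$. So is being $m$-geometric and smooth.

### 1.2 A criterion

The following is a special case of [TV2, 1.3.4.5].

**Lemma 1.1.** *Let $m\in\{0,1\}$, let $F$ be a prestack, and let $X_i\to\underline F$ be a jointly epimorphic family with each $X_i$ $0$-geometric. Suppose that $X_i\times_{\underline F}S$ is $(m-1)$-geometric and smooth over $S$ for every $S\to F$. Then $\underline F$ is $m$-geometric, and charts of the $X_i$ together form a chart of $\underline F$.*

*Proof.* By (c), the hypothesis holds for every $S\to\underline F$. If $T\to\underline F$ lifts to $X_i$, then
$$S\times_{\underline F}T=(S\times_{\underline F}X_i)\times_{X_i}T$$
is affine over $S\times_{\underline F}X_i$ by (a), hence $(m-1)$-geometric by (b). Any $T$ lifts étale-locally, so (c), applied over $T$, gives the same conclusion in general. If $T$ belongs to a chart of $X_i$, both arrows $S\times_{\underline F}T\to S\times_{\underline F}X_i\to S$ are smooth. ∎

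## 2. Linear categories

This section builds the schemes from which all our charts are made, and recalls Morita's theorem.

### 2.1 Numbered categories

Let $X_n(A)$ be the groupoid of finite $A$-categories with object set $\{1,\dots,n\}$. Its arrows are the isomorphisms that fix every object.

Given ranks $d=(d_{ij})_{1\le i,j\le n}$, a category structure on the modules $A^{d_{ij}}$ consists of finitely many constants subject to the associativity and unit equations. These structures form an affine $k$-scheme $Y_d$ of finite presentation. The group $GL_d=\prod GL_{d_{ij}}$ acts on it by change of bases. Since finitely generated projective modules are locally free,
$$\underline X_n=\coprod_d\,[Y_d/GL_d].$$
Hence $\underline X_n$ is $0$-geometric, with chart $(Y_d)_d$.

### 2.2 Isomorphisms, retracts and idempotents

**Lemma 2.1.** *Let $x,y$ be objects of an $A$-category $D$ with finitely generated projective Hom modules. The following functors on $A$-algebras $B$ are smooth affine $A$-schemes:*
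$$\begin{aligned}
\mathrm{Ret}(x,y)(B)&=\{(u,v)\in D_B(x,y)\times D_B(y,x): vu=1\},\\
\mathrm{Isom}(x,y)(B)&=\{(u,v)\in D_B(x,y)\times D_B(y,x): vu=1,\ uv=1\},\\
\mathrm{Idem}(y)(B)&=\{e\in D_B(y,y): e^2=e\}.
\end{aligned}$$

*Proof.* Each is cut out of a vector bundle by finitely many equations, so it is affine of finite presentation. It remains to lift points along $B\to B/I$ when $I^2=0$, which is done by the classical formulas. Lift $u,v,e$ arbitrarily, and note that an endomorphism congruent to $1$ modulo $I$ is invertible.

For $\mathrm{Ret}$, replace $v$ by $(vu)^{-1}v$. For $\mathrm{Isom}$, both $vu$ and $uv$ are invertible, so $u$ is invertible; replace $v$ by $u^{-1}$. For $\mathrm{Idem}$, the element $t=e^2-e$ has square zero. Then $e'=3e^2-2e^3$ is congruent to $e$ and satisfies $e'^2-e'=t^2(4t-3)=0$. ∎

### 2.3 Karoubian categories and Morita equivalences

Let $C^+$ be the category of finite formal sums of objects of $C$, with matrices as morphisms. The Karoubian envelope $\widehat C$ has as objects the pairs $(y,e)$, where $y\in C^+$ and $e$ is an idempotent endomorphism of $y$. Its Hom modules are the direct summands $e'\,C^+(y,y')\,e$. They therefore commute with base change, and they are finitely generated projective when $C$ is finite.

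We call $C$ *Karoubian* if $C\to\widehat C$ is an equivalence. A family of objects of $\widehat C$ *generates* if every object of $C$ is a retract of a finite sum of members of the family.

We use the classical Morita theorem in the following form ([Mi], [Ke, §5.5]).

**Morita's theorem.** *The Yoneda embedding identifies $\widehat C$ with the category of finitely generated projective $C$-modules. Restriction to representable modules is an equivalence from the groupoid of equivalences $\mathrm{Mod}\,E\to\mathrm{Mod}\,C$ to the groupoid of fully faithful functors $E\to\widehat C$ whose image generates.*

In particular, $C\to\widehat C$ is a Morita equivalence, and Morita equivalences between Karoubian categories are equivalences.

## 3. Moduli of linear categories

The prestacks were defined as nerves of ordinary categories. An argument of Dwyer and Kan [DK] shows that these nerves record the natural isomorphisms.

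### 3.1 Moduli up to equivalence

Consider a class of $A$-categories closed under equivalence. Let $W$ be the category of its members and their equivalences. Let $\mathbf W$ be the 2-groupoid obtained by adding the natural isomorphisms.

**Lemma 3.1.** *The inclusion $W\to\mathbf W$ induces a weak equivalence of classifying spaces.*

*Proof.* Let $W_p$ have the same objects as $W$, and chains $f_0\cong\dots\cong f_p$ of equivalences as morphisms. The classifying space of $\mathbf W$ is the realization of $p\mapsto|W_p|$.

Let $I_p$ be the contractible groupoid on $\{0,\dots,p\}$. A morphism $C\to D$ in $W_p$ is the same as an equivalence $C\to\mathrm{Fun}(I_p,D)$. So the degeneracy $W=W_0\to W_p$ has a right adjoint, and is a weak equivalence on nerves for every $p$. ∎

These inclusions commute with base change. We may therefore regard $\mathrm{Cat}^{\mathrm{Eq}}$ and $\mathrm{Ab}$ as prestacks of 2-groupoids, whose path spaces are the groupoids of equivalences and natural isomorphisms.

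### 3.2 Moduli up to Morita equivalence

The assignment $C\mapsto\mathrm{Mod}\,C$ defines a morphism $\mathrm{Cat}^{\mathrm{Mor}}\to\mathrm{Ab}$. To make it strictly functorial in $C$, use restriction of modules and identify the classifying spaces of a category and its opposite.

**Proposition 3.2.** *This morphism is an equivalence of prestacks.*

*Proof.* The natural Morita equivalence $C\to\widehat C$ shows that restricting to Karoubian categories does not change the homotopy type of $\mathrm{Cat}^{\mathrm{Mor}}(A)$. Lemma 3.1 then applies to both sides. The resulting map of 2-groupoids is essentially surjective by the definition of $\mathrm{Ab}$. It is an equivalence on groupoids of morphisms by Morita's theorem. ∎

## 4. Geometricity

Let $F$ be one of $\mathrm{Cat}^{\mathrm{Iso}}$, $\mathrm{Cat}^{\mathrm{Eq}}$, $\mathrm{Ab}$. We compute the fibres of the natural morphisms $X_n\to F$, and then give them smooth charts.

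Fix $n\geq 0$ and a point $S=\mathrm{Spec}\,A\to F$. Up to equivalence, this point is given by a finite $A$-category $C$.

### 4.1 Fibres

For an $A$-algebra $B$, define a groupoid $L(B)$ of lists $(x_1,\dots,x_n)$ as follows.

| $F$ | The $x_i$ lie in | Condition | Arrows |
|---|---|---|---|
| $\mathrm{Cat}^{\mathrm{Iso}}$ | $C_B$ | each object occurs exactly once | identities |
| $\mathrm{Cat}^{\mathrm{Eq}}$ | $C_B$ | each object is isomorphic to some $x_i$ | lists of isomorphisms |
| $\mathrm{Ab}$ | $\widehat{C_B}$ | the $x_i$ generate | lists of isomorphisms |

**Proposition 4.1.** *There is an equivalence $X_n\times_FS\simeq L$ of prestacks over $S$.*

*Proof.* A $B$-point of the fibre is a pair $(E,f)$ with $E\in X_n(B)$. According to the case, $f$ is an isomorphism $E\to C_B$, an equivalence $E\to C_B$, or, by Morita's theorem, a fully faithful functor $E\to\widehat{C_B}$ whose image generates. Send this pair to the list $(f(1),\dots,f(n))$.

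This commutes with base change. In the third case, the reason is that extension of scalars is left adjoint to forgetting the action, so it commutes canonically with equivalences.

Every list in $L(B)$ arises in this way: put $E(i,j)=\mathrm{Hom}(x_i,x_j)$.

In the last two cases, an arrow $(E,f)\to(E',f')$ consists of an arrow $g:E\to E'$ of $X_n(B)$ and a natural isomorphism $\alpha:f\cong f'g$. Naturality says that
$$f'(g(u))=\alpha_j\,f(u)\,\alpha_i^{-1}\qquad\text{for }u\in E(i,j).$$
Since $f$ and $f'$ are fully faithful, any list of isomorphisms $\alpha_i:f(i)\to f'(i)$ determines exactly one $g$ by this formula. The first case is the same, with the $\alpha_i$ required to be identities. ∎

### 4.2 Charts

**Proposition 4.2.** *For $F=\mathrm{Cat}^{\mathrm{Iso}}$, the stack $\underline L$ is a smooth affine $S$-scheme. For $F=\mathrm{Cat}^{\mathrm{Eq}}$ or $\mathrm{Ab}$, it is $0$-geometric and smooth over $S$.*

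*Proof.* In the first case $L$ is a constant finite set, so $\underline L$ is a finite disjoint union of copies of $S$. In the other two, we use Lemma 2.1 to build smooth affine $S$-schemes $U$, each carrying a list, from which every list is obtained by pullback.

*Equivalences.* For $x\in(\mathrm{Ob}\,C)^n$ and $\sigma:\mathrm{Ob}\,C\to\{1,\dots,n\}$, take the product over $S$
$$U_{x,\sigma}=\prod_{c\in\mathrm{Ob}\,C}\mathrm{Isom}(c,x_{\sigma(c)}),$$
carrying the list $x$.

*Abelian categories.* For $y\in(\mathrm{Ob}\,C^+)^n$, the smooth affine $S$-scheme $V_y=\prod_i\mathrm{Idem}(y_i)$ carries universal objects $x_i=(y_i,e_i)$. For $r\ge0$, take the product over $V_y$
$$U_{y,r}=\prod_{c\in\mathrm{Ob}\,C}\mathrm{Ret}\big(c,(x_1\oplus\dots\oplus x_n)^{\oplus r}\big),$$
carrying the list $(x_i)$.

In both cases, the condition defining $L(B)$ says exactly that the list comes from a $B$-point of some $U$. So the morphisms $U\to\underline L$ are jointly epimorphic.

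Now let $T\to L$ be given by a list $(x'_i)$. Then $U\times_LT$ is the product over $U\times_ST$ of the schemes $\mathrm{Isom}(x_i,x'_i)$. It is an affine scheme, so stackification leaves it unchanged. It is smooth over $U\times_ST$ by Lemma 2.1, hence smooth over $T$.

By Lemma 1.1 with $m=0$, the stack $\underline L$ is $0$-geometric and the $U$ form a chart. They are smooth over $S$, hence so is $\underline L$. ∎

**Proof of Theorem 1.** The stacks $\underline X_n$ are $0$-geometric by §2.1. The morphisms $\underline X_n\to\underline F$ are jointly epimorphic, because the objects of a finite category can be numbered. By Propositions 4.1 and 4.2, their fibres satisfy the hypothesis of Lemma 1.1, with $m=0$ for $\mathrm{Cat}^{\mathrm{Iso}}$ and $m=1$ for $\mathrm{Cat}^{\mathrm{Eq}}$ and $\mathrm{Ab}$.

So $\underline F$ is $m$-geometric, and the finitely presented schemes $Y_d$ form a chart. It is an $(m+1)$-stack because $F$ takes values in $(m+1)$-groupoids. Proposition 3.2 gives the case of $\underline{\mathrm{Cat}}^{\mathrm{Mor}}$. ∎

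### 4.3 Presentations

The presentations given in [An, ch. 4] can now be read off. If $Y$ is the disjoint union of the members of a chart, then $\underline F$ is the quotient of the smooth groupoid $R=Y\times_{\underline F}Y\rightrightarrows Y$. It remains to describe $R$, either as a scheme or as the quotient of a smooth groupoid of schemes.

**Isomorphisms.** Take $Y=\coprod Y_d$. An isomorphism consists of a renumbering and a change of bases, so $R=\coprod_{n,d}\mathfrak S_n\times GL_d\times Y_d$.

**Equivalences.** Keep the same $Y$. Let $EQ_1$ be the sheaf associated with the presheaf of equivalences $f:E\to C$ between points of $Y$. Fix the ranks $d$ of $C$ and the list $x=(f(i))$.

This list is étale-locally exhaustive exactly over the union of the images of the smooth morphisms $U_{x,\sigma}\to Y_d$, which is open. Over this open set, $(E,f)$ amounts to a choice of bases of the $C(x_i,x_j)$. So $EQ_1$ is a disjoint union of open subschemes of affine schemes, as in [An, §2.2].

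A natural isomorphism out of $f$ is a point of $\coprod_{x'}\prod_i\mathrm{Isom}(x_i,x'_i)$. These therefore form a smooth groupoid of schemes $EQ_2\rightrightarrows EQ_1$, whose quotient is $R$.

**Abelian categories.** A generating list can be replaced by its sum. So the $Y_d$ with $n=1$, which parametrize algebras, already form a chart. Then $R$ is the Artin stack of invertible bimodules between such algebras. These bimodules are finitely generated projective over the base.

Over the locus where they have rank $r$, choosing a basis gives a $GL_r$-torsor $\mathrm{Inv}_r$. Its points have no nontrivial automorphisms, so it is an algebraic space, locally of finite presentation. It maps by a monomorphism to the scheme of structure constants of two algebras and a bimodule. An algebraic space that is separated and locally quasi-finite over a scheme is a scheme [St, Tag 03XX]. Hence $\mathrm{Inv}_r$ is a scheme, and $R=\coprod_r[\mathrm{Inv}_r/GL_r]$.

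## 5. Tangents and comparisons

For $x\in F(A)$ and a finite free $A$-module $M$, let $A\oplus M$ be the trivial square-zero extension. Let $\mathrm{Der}_x(F,M)$ be the fibre of $F(A\oplus M)\to F(A)$ at $x$. The tangent complex is the complex $\mathbb T$ in degrees $\le0$ such that $\mathrm{Der}_x(F,M)$ corresponds to $\mathbb T\otimes_AM$ under Dold–Kan, naturally in $M$.

The rings $A$ and $A\oplus M$ have the same étale site, and stackification preserves fibres. Therefore:

$(*)$ *On étale $A$-algebras, $B\mapsto\mathrm{Der}_x(\underline F,M\otimes_AB)$ is the stack associated with $B\mapsto\mathrm{Der}_x(F,M\otimes_AB)$.*

### 5.1 Tangents

Recall that
$$HC^p(C)=\prod_{x_0,\dots,x_p}\mathrm{Hom}_A\big(C(x_{p-1},x_p)\otimes\dots\otimes C(x_0,x_1),\,C(x_0,x_p)\big),$$
with the usual Hochschild differential $\partial$.

**Proof of Theorem 2 for isomorphisms and equivalences.** This is Gerstenhaber's calculation [Ge]. Put $A'=A\oplus M$, and take cochains in $HC^\bullet(C)\otimes_A M$. We describe the 2-groupoid $\mathrm{Der}_C(\mathrm{Cat}^{\mathrm{Eq}},M)$.

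*Objects.* An object is a point $C'$ of $\mathrm{Cat}^{\mathrm{Eq}}(A')$ with an equivalence $f:C\to C'_A$. Isomorphisms lift by Lemma 2.1. So we may replace $C'$ by the equivalent category with the objects of $C$ and Hom modules $C'(fx,fy)$. By projectivity, these can be identified with $C(x,y)\otimes_AA'$, compatibly with $f$.

Composition then reads $uv+\mu(u,v)$. It is associative exactly when $\partial\mu=0$, and in that case it has identities $1_x-\mu(1_x,1_x)$. Call this category $C_\mu$.

*Arrows.* An arrow is an equivalence $g:C_\mu\to C_{\mu'}$ with an isomorphism $g_A\cong\mathrm{id}_C$. After conjugating $g$ by lifts of the components of this isomorphism, we may assume that the isomorphism is the identity. Then $g=\mathrm{id}+\varphi$, and functoriality means $\mu-\mu'=\partial\varphi$.

*2-arrows.* These are the natural isomorphisms $1+a:\mathrm{id}+\varphi\cong\mathrm{id}+\varphi'$. Naturality means $\varphi-\varphi'=\partial a$.

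All compositions are given by adding cochains. So this 2-groupoid corresponds, naturally in $A$ and $M$, to $(HC^0\to HC^1\to HZ^2)\otimes_A M$. For $\mathrm{Cat}^{\mathrm{Iso}}$ we find the same objects and arrows, and only identity 2-arrows.

Both complexes commute with étale base change, and bounded complexes of quasi-coherent modules satisfy étale descent on affine schemes. By $(*)$, stackification changes nothing. ∎

### 5.2 Comparison

**Proof of Theorem 3.** The $Y_d$ form a chart of both stacks, compatibly with $\mathrm{Mod}$. So $\mathrm{Mod}$ is smooth.

For the tangents we use a lifting argument in the spirit of [LV, Thm. 8.16]. By Morita's theorem, a point of the fibre of $\mathrm{Cat}^{\mathrm{Eq}}(B)\to\mathrm{Ab}(B)$ over $\mathrm{Mod}\,C$ is a fully faithful functor $E\to\widehat C$ whose image generates, with $E$ equivalent to a finite category. The groupoid of arrows between two such points is contractible if their essential images agree, and empty otherwise. So the fibre is the *set* of finite generating sets of isomorphism classes of objects of $\widehat C$.

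Let $I\subset B$ be an ideal of square zero. By Lemma 2.1, idempotents, isomorphisms and retractions lift modulo $I$. Hence $\widehat C\to\widehat{C_{B/I}}$ is bijective on isomorphism classes, and it preserves and reflects generation. Comparing fibres gives
$$\mathrm{Cat}^{\mathrm{Eq}}(B)\simeq\mathrm{Cat}^{\mathrm{Eq}}(B/I)\times_{\mathrm{Ab}(B/I)}\mathrm{Ab}(B).$$

Taking $B=A\oplus M$ shows that $\mathrm{Mod}$ induces equivalences on the spaces $\mathrm{Der}$ of the prestacks. By $(*)$ the same holds for the stacks, first at points coming from the prestack and then, by descent, at all points. This proves Theorem 3. Together with Proposition 3.2, it also gives the remaining cases of Theorem 2. ∎
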